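# Mixed character sums without Vinogradov's mean value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr proved a Burgess-type bound for $\sum\chi(n)e(F(n))$, where $\chi$ has squarefree modulus and $F$ is a real polynomial. His proof, like that of Heath-Brown and Pierce for prime modulus, rests on the sharp form of Vinogradov's mean value theorem. We give a short proof of Kerr's theorem, with the same exponent and in its full range, whose only non-elementary input is Weil's bound. A few lines of counting replace both the mean value theorem and the analysis needed to introduce it. The same argument proves the theorem of Heath-Brown and Pierce.

## 1. Introduction

Throughout, $q$ is squarefree, $\chi$ is a primitive character modulo $q$, and $F$ is a real polynomial of degree at most $d$, where $d\ge1$. For integers $M$ and $N\ge 1$ put

$$
S(M,N)=\sum_{M<n\le M+N}\chi(n)e(F(n)),\qquad e(x)=e^{2\pi i x},\qquad D=\frac{d(d+1)}2 .
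$$

We give a new proof of the main theorem of Kerr [7, Theorem 1].

**Theorem 1.** *Let $r\ge D$ be an integer and let $N\le q^{\frac12+\frac1{4(r-D/2)}}$. Then, for every $\varepsilon>0$,*

$$
|S(M,N)|\ll_{d,r,\varepsilon} N^{1-\frac1r}\,q^{\frac{r+1}{4r(r-D/2)}+\varepsilon}.
$$

Kerr writes the exponent in the equivalent form

$$
\frac1{4r}+\frac{D}{8r(r-D/2)}+\frac1{4r(r-D/2)}.
$$

His condition on $r$ involves the number $J_{r,d}(V)$ of integer solutions of

$$
x_1^j+\dots+x_r^j=x_{r+1}^j+\dots+x_{2r}^j\quad(1\le j\le d),\qquad 1\le x_i\le V. \tag{1}
$$

He assumes $r\ge r_d$, where $r_d$ is the least integer from which $J_{r,d}(V)\le V^{2r-D+o(1)}$ holds. Since $J_{r,d}(V)\ge V^r$, we have $r_d\ge D$. Thus Theorem 1 covers his whole range. (For $d=0$ the statement is Burgess's classical bound [2].)

### Previous results

For prime $q$, Heath-Brown and Pierce [5, Theorem 1.3] proved that

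$$
|S(M,N)|\ll_{d,r,\varepsilon} N^{1-\frac1r}q^{\frac{r+1-D}{4r(r-D)}+\varepsilon}
\qquad\text{for } r>D,\quad N\le q^{\frac12+\frac1{4(r-D)}}, \tag{2}
$$

assuming the main conjecture in Vinogradov's mean value theorem. Without a mean value theorem they obtained the weaker exponent $(r+1+D)/4r^2$ [5, Theorem 1.2], refining work of Chang [3]. They remark that most of their results extend to squarefree moduli, though not always for all $r>D$. Besides Theorem 1, Kerr proved (2) for squarefree $q$ with at most $s$ prime factors when $r\ge r_d+s+1$ [7, Theorem 2].

The main conjecture, which says that $r_d=D$, is classical for $d\le 2$. It was proved by Wooley [10] for $d=3$ and by Bourgain, Demeter and Guth [1] for $d\ge4$; see also [11]. All earlier proofs of Theorem 1 or of (2) for general $d$ that I know, including the later treatment of Pierce [8], use a sharp bound for $J_{r,d}$. They therefore depend on efficient congruencing or decoupling.

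### What is new

The new step is Lemma 3. In the Burgess method one must bound a moment of a supremum over polynomial phases. The earlier proofs replace this supremum by an average, using a grid and partial summation [5] or an integral kernel [7], and must then count all solutions of (1).

We instead sort $r$-tuples by their power sums and cut each class into small blocks. The phase is constant on a block, so the triangle inequality removes the supremum. Only pairs of tuples from the same block remain, and there are at most $V^{2r-D}$ of these *by construction*. No estimate for $J_{r,d}$ is needed.

The other two steps are standard, and we prove them in full. Lemma 4 follows Burgess [2] and the use of Cauchy–Schwarz in [7, Lemma 8]. Lemma 5 is Burgess's amplification, with shifts $n\mapsto n+uv$ as in [4] and [6, Chapter 12]. The proof of Theorem 1 uses no smoothing, Fourier analysis or integration.

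The last section gives two by-products.

**Theorem 2.**

(a) *The bound (2) holds if every prime factor of $q$ is at least $q^{\frac1{2(r-D)}}$, and in particular if $q$ is prime.*

(b) *The bound (2) holds for every squarefree $q$.*

We separate the parts because their inputs differ. Part (a), which contains the theorem of Heath-Brown and Pierce, again needs only Weil's bound. Part (b) removes the dependence on $s$ from [7, Theorem 2], and it is the only result here whose proof uses the mean value theorem. We do not treat the multidimensional sums also considered in [7].

## 2. Notation and tools

Write $[V]=\{1,\dots,V\}$. We write $A\lesssim B$ if $A\ll_{d,r,\varepsilon}q^\varepsilon B$ for every $\varepsilon>0$. We use the divisor bound $\tau(m)\ll_\varepsilon m^\varepsilon$, which gives $(2r)^{\omega(q)}\lesssim1$ and $q/\varphi(q)\lesssim1$. We also use

$$
\sum_{1\le t\le X}(m,t)\le\sum_{k\mid m}k\lfloor X/k\rfloor\le\tau(m)X. \tag{3}
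$$

**Weil's bound** ([9, Chapter II, Theorem 2C′] or [6, Theorem 11.23]). *Let $\psi$ be a character of order $m>1$ modulo a prime $p$. If a monic polynomial $f\in\mathbb F_p[X]$ has $k$ distinct roots in $\overline{\mathbb F}_p$ and is not an $m$-th power, then*

$$
\Big|\sum_{\lambda\bmod p}\psi(f(\lambda))\Big|\le (k-1)\sqrt p .
$$

For positive integers $V$ and $r$ define

$$
T(\lambda)=\sup_{P}\Big|\sum_{v\in[V]}\chi(\lambda+v)e(P(v))\Big|,
\qquad
W=V^{-2r}\sum_{\lambda\bmod q}T(\lambda)^{2r},
$$

where $P$ runs over real polynomials of degree at most $d$. For $\mathbf x\in[V]^{2r}$ put

$$
G(\mathbf x)=\sum_{\lambda\bmod q}\ \prod_{j=1}^r\chi(\lambda+x_j)\overline{\chi}(\lambda+x_{r+j}).
$$

## 3. Proof of Theorem 1

### Step 1. Removing the polynomial

**Lemma 3.** *If $r\ge D$, there is a set $E\subseteq[V]^{2r}$ of solutions of (1) such that*

$$
|E|\le V^{2r-D}
\qquad\text{and}\qquad
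W\le (r^d+1)\,V^{D-2r}\sum_{\mathbf x\in E}|G(\mathbf x)|.
$$

*Proof.* Sort the tuples $\mathbf v\in[V]^r$ into classes according to their power sums $v_1^j+\dots+v_r^j$ for $1\le j\le d$. The $j$-th power sum lies in $[rV^j]$, so there are at most $r^dV^D$ classes.

Cut each class into blocks of exactly $V^{r-D}$ tuples and at most one smaller block. There are $V^r$ tuples in all, so there are at most $V^D$ full blocks, and hence at most $(r^d+1)V^D$ blocks.

For every $P$, the quantity $P(v_1)+\dots+P(v_r)$ is constant on each block $B$. Expanding the $r$-th power of the sum defining $T(\lambda)$ therefore gives

$$
T(\lambda)^r\le\sum_B\Big|\sum_{\mathbf v\in B}\chi(\lambda+v_1)\cdots\chi(\lambda+v_r)\Big|.
$$

Square, apply Cauchy–Schwarz to the sum over $B$, and sum over $\lambda$:

$$
\sum_{\lambda\bmod q} T(\lambda)^{2r}\le(r^d+1)V^D\sum_B\ \sum_{\mathbf x\in B\times B}G(\mathbf x).
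$$

Take $E=\bigcup_B B\times B$. Then $|E|=\sum_B|B|^2\le V^{r-D}\sum_B|B|=V^{2r-D}$. ∎

### Step 2. The complete sums

**Lemma 4.** *For every set $E\subseteq[V]^{2r}$,*

$$
\sum_{\mathbf x\in E}|G(\mathbf x)|\lesssim qV^r+q^{1/2}V^r|E|^{1/2}.
$$

*Proof.* Call an entry $x_i$ *isolated* if $x_j\ne x_i$ for all $j\ne i$, and call $\mathbf x$ *good* if it has an isolated entry. A tuple that is not good takes at most $r$ distinct values. There are at most $r^{2r}V^r$ such tuples, and they contribute $O_r(qV^r)$.

Suppose that $x_i$ is isolated. By the Chinese remainder theorem, $G(\mathbf x)$ is the product over $p\mid q$ of the sums

$$
\sum_{\lambda\bmod p}\chi_p\Big(\prod_{j=1}^r(\lambda+x_j)(\lambda+x_{r+j})^{m_p-1}\Big).
$$

Here $\chi_p$ is the component of $\chi$ modulo $p$, and its order $m_p$ exceeds $1$ because $\chi$ is primitive.

If $p$ divides none of the differences $x_i-x_j$ with $j\ne i$, then $-x_i$ is a root of multiplicity $1$ or $m_p-1$. Weil's bound then shows that the sum has modulus at most $2r\sqrt p$. For the other primes we use the trivial bound $p$. Hence

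$$
|G(\mathbf x)|^2\lesssim q\prod_{j\ne i}(q,x_i-x_j). \tag{4}
$$

Fix $i$ and $x_i$. By (3), the sum of $(q,x_i-x_j)$ over $x_j\in[V]\setminus\{x_i\}$ is at most $2\tau(q)V$. Summing (4) therefore gives

$$
\sum_{\mathbf x\text{ good}}|G(\mathbf x)|^2\lesssim qV^{2r}.
$$

By Cauchy–Schwarz, the good tuples in $E$ contribute $\lesssim q^{1/2}V^r|E|^{1/2}$. ∎

### Step 3. Burgess's amplification

**Lemma 5.** *If $r\ge2$ and $N^2\le qV$, then*

$$
|S(M,N)|\lesssim N^{1-\frac1r}\,(V^2+VW)^{\frac1{2r}}.
$$

*Proof.* With $\chi$ and $F$ fixed, let $C$ be the supremum of $|S(M,N)|/N^{1-1/r}$ over all integers $M$ and $1\le N\le\sqrt{qV}$. It is finite because $|S(M,N)|\le N$. We show that, for all such $M$ and $N$,

$$
|S(M,N)|\le\tfrac12CN^{1-\frac1r}+R,
\qquad\text{where}\quad R^{2r}\lesssim N^{2r-2}(V^2+VW). \tag{5}
$$

Dividing by $N^{1-1/r}$ and taking the supremum then proves the lemma.

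If $N<16V$, then (5) holds with $R=N$. Otherwise put $U=N/(16V)\ge1$, and let $\mathcal U$ be the set of positive integers $u\le U$ coprime to $q$. Möbius inversion gives $U\varphi(q)/q\le|\mathcal U|+\tau(q)$. Since $|\mathcal U|\ge1$, it follows that $U\lesssim|\mathcal U|$.

For $u\in\mathcal U$ and $v\in[V]$ we have $uv\le N/16$. As $r\ge2$,

$$
|S(M,N)-S(M+uv,N)|=|S(M,uv)-S(M+N,uv)|\le2C(N/16)^{1-\frac1r}\le\tfrac12CN^{1-\frac1r}.
$$

Averaging over $u$ and $v$ gives the first inequality in (5), with

$$
R=\frac1{|\mathcal U|V}\sum_{u\in\mathcal U}\ \sum_{M<n\le M+N}\Big|\sum_{v\in[V]}\chi(n+uv)e(F(n+uv))\Big|.
$$

If $n\equiv\lambda u\pmod q$, the innermost sum has modulus at most $T(\lambda)$, since $\chi(n+uv)=\chi(u)\chi(\lambda+v)$ and $F(n+uv)$ has degree at most $d$ in $v$. Let $\nu(\lambda)$ count the pairs $(n,u)$ in the sum with $n\equiv\lambda u\pmod q$. Then $\sum_\lambda\nu(\lambda)=N|\mathcal U|$, and Hölder's inequality gives

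$$
R^{2r}\le\frac{\big(\sum\nu\big)^{2r-2}\big(\sum\nu^2\big)\big(\sum T^{2r}\big)}{(|\mathcal U|V)^{2r}}
=\frac{N^{2r-2}\,W}{|\mathcal U|^2}\sum_{\lambda\bmod q}\nu(\lambda)^2. \tag{6}
$$

The last sum counts the solutions of $nu'\equiv n'u\pmod q$ with $u,u'\in\mathcal U$ and $M<n,n'\le M+N$. By symmetry it suffices to consider $u'\le u$.

Fix $u$ and $u'$. The integer $nu'-n'u$ lies in an interval of length at most $2NU=N^2/(8V)<q$, which contains at most one multiple of $q$. So the congruence fixes the value of $nu'-n'u$. This determines $n$ modulo $u/(u,u')$, and $n$ determines $n'$. The number of pairs $(n,n')$ is thus at most $1+N(u,u')/u\le2N(u,u')/u$. By (3), and since $U\le q$,

$$
\sum_{\lambda\bmod q}\nu(\lambda)^2\le4N\sum_{u\le U}\frac1u\sum_{u'\le u}(u,u')\le4N\sum_{u\le U}\tau(u)\lesssim NU.
$$

Now (6) gives $R^{2r}\lesssim N^{2r-2}\,WN/U=16N^{2r-2}\,VW$, which proves (5). ∎

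### Conclusion

If $r=1$, then $D=1$, and the theorem follows from $|S(M,N)|\le N\le q$. Let $r\ge2$ and choose

$$
V=\big\lceil q^{1/(2r-D)}\big\rceil .
$$

The hypothesis on $N$ gives $N^2\le qV$. Also $V\le2q^{1/2}$, because $2r-D\ge r\ge2$. By Lemmas 3 and 4 and the choice of $V$,

$$
W\lesssim qV^{D-r}+q^{1/2}V^{D/2}\le2q^{1/2}V^{D/2}.
$$

Hence

$$
V^2+VW\lesssim q^{1/2}V^{1+D/2}\lesssim q^{\frac12+\frac{1+D/2}{2r-D}}=q^{\frac{r+1}{2r-D}}.
$$

Lemma 5 now gives $|S(M,N)|\lesssim N^{1-\frac1r}q^{\frac{r+1}{2r(2r-D)}}$, which is Theorem 1. ∎

## 4. Proof of Theorem 2

Let $r>D$, put $V=\lceil q^{1/(2r-2D)}\rceil$, and take $E$ from Lemma 3. Again $N^2\le qV$ and $V\le 2q^{1/2}$. It suffices to prove that

$$
\sum_{\mathbf x\in E,\ \mathbf x\text{ good}}|G(\mathbf x)|\lesssim q^{1/2}V^{2r-D}. \tag{7}
$$

Indeed, the other tuples contribute $O_r(qV^r)$, so Lemma 3 then gives $W\lesssim qV^{D-r}+q^{1/2}\le2q^{1/2}$. Lemma 5 yields $|S(M,N)|\lesssim N^{1-1/r}(q^{1/2}V)^{1/(2r)}$, which is (2).

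**Part (a).** Every prime factor of $q$ is at least $V$, so all the greatest common divisors in (4) equal $1$. Thus (7) follows from $|E|\le V^{2r-D}$. ∎

**Part (b).** Here we use the mean value theorem [1, 10] in the form

$$
J_{D,d}(X)\ll_{d,\varepsilon}X^{D+\varepsilon}\qquad(X\ge1). \tag{8}
$$

Fix an index $i$ and a value $a\in[V]$, and consider the tuples in $E$ in which $x_i=a$ is isolated. For $k\le V$ and $\boldsymbol\alpha\in[0,1]^d$ put

$$
f_k(\boldsymbol\alpha)=\sum_{\substack{v\in[V]\\ v\equiv a\ (\mathrm{mod}\ k)}}e(\alpha_1v+\dots+\alpha_dv^d),
\qquad
f=\sum_{k\mid q,\ k\le V}k^{1/2}f_k .
$$

The coefficients of $f$ are non-negative, and the coefficient belonging to any $v\ne a$ in $[V]$ is at least $(q,v-a)^{1/2}$. All tuples in $E$ solve (1). By (4) and orthogonality, the tuples under consideration therefore contribute

$$
\lesssim q^{1/2}\int_{[0,1]^d}|f(\boldsymbol\alpha)|^{2r-1}\,d\boldsymbol\alpha
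$$

to the left side of (7).

The sum $f_k$ runs over an arithmetic progression with at most $2V/k$ terms, and the system (1) is invariant under $x\mapsto kx+b$. Hence $\|f_k\|_\infty\le2V/k$, and (8) gives $\|f_k\|_{2D}\lesssim(V/k)^{1/2}$. By the triangle inequality, $\|f\|_\infty\lesssim V$ and $\|f\|_{2D}\lesssim V^{1/2}$. Since $2r-1\ge2D$,

$$
\int_{[0,1]^d}|f|^{2r-1}\le\|f\|_\infty^{2r-1-2D}\,\|f\|_{2D}^{2D}\lesssim V^{2r-1-D}.
$$

Summing over the $2rV$ choices of $i$ and $a$ proves (7). ∎
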